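\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\EG}{E_{\mathrm{Gr}}}
\newcommand{\EB}{E_{\mathrm{bar}}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Dressings, sphalerons and the onset of the Gribov problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonzero asymptotic value for the Higgs field does not remove the Gribov problem, but it can postpone it to a finite energy. We prove, for every compact connected gauge group and every Higgs representation, that a nonperturbative transformation to gauge invariant variables exists at low energy if and only if the unbroken algebra is abelian. For the SU(2) doublet model with no potential, we show that the threshold lies between $6\pi m_W/g^2$ and $4\pi^2m_W/g^2$, and that it is exactly the energy of a static solution of the field equations.
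\end{abstract}

\section{Introduction}

The electroweak theory can be rewritten in SU(2) invariant variables by dressing its fields with the direction of the Higgs doublet. The modulus of the doublet may then be read as a conformal factor, and the Higgs potential replaced by a boundary condition \cite{CFN,Faddeev}. Ilderton, Lavelle and McMullan \cite{ILM} identified this dressing with the transformation to unitary gauge. They argued that it has a Gribov problem when the scalar vanishes at infinity, and escapes the problem when the scalar has an asymptotic modulus $v\neq0$.

The second conclusion cannot hold as it stands. The dressing is singular at every zero of the scalar, as has recently been stressed again in \cite{Kondo}, and zeros cost arbitrarily little energy \cite{Farhi}. Singer's obstruction \cite{Singer} also survives the addition of a scalar. Even so, semiclassical and lattice studies suggest that Gribov copies are unimportant in the Higgs regime \cite{Capri,Maas}; see \cite{Lemes} for a recent on--shell argument. The nearest rigorous statement we know is Uhlenbeck's construction of Coulomb gauges \cite{Uhl}. It requires the curvature to be small in $L^{3/2}$, which small energy on $\R^3$ does not guarantee. The closest idea is that of Farhi \textit{et al} \cite{Farhi}, who assign a vacuum to a configuration by gradient descent. They assume that the sphaleron barrier \cite{Manton,KM} has positive height and that the vacua are the only local minima.

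In this paper we determine what the boundary condition does achieve. We define the \textit{Gribov energy} $\EG$ as the supremum of the energies $E$ for which some continuous dressing, local or not, exists on all configurations of energy below $E$. Let $\fg$ be the gauge algebra, $\fh$ the unbroken subalgebra, and $\EB$ the height of the barrier between topologically distinct vacua. We prove three results.

\begin{itemize}
\item[(I)] For any compact connected group, any scalar representation and any nonnegative potential,
\be\label{resI}
\begin{array}{ll}
\EG=\infty & \mbox{if $\fg$ is abelian,}\\
0<\EG<\infty\quad & \mbox{if $\fh$ is abelian and $\fg$ is not,}\\
\EG=0 & \mbox{if $\fh$ is non--abelian.}
\end{array}
\ee
This remains true if only invariance under small gauge transformations is required.
\item[(II)] In the SU(2) doublet model with $v\neq0$ and no potential, which is the conformal model studied in \cite{ILM},
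\be\label{resII}
6\pi\,\frac{m_W}{g^2}\ \le\ \EG\ \le\ \EB\ \le\ 4\pi^2\,\frac{m_W}{g^2}\;.
\ee
The first two inequalities hold for every potential. They also hold in the Weinberg--Salam model if the lower bound is multiplied by $\cos\theta_W$.
\item[(III)] In the SU(2) doublet model with $v\neq0$ and no potential, each of $\EG$ and $\EB$ is the energy of a smooth static solution of the field equations.
\end{itemize}

No spatial symmetry is imposed and no expansion in the coupling is made. To our knowledge the explicit lower bound on $\EB$, and the fact that $\EB$ is attained, are also new. The sphaleron has been proved to exist within a spherical ansatz \cite{Burzlaff} and has been recovered numerically without one \cite{Matsuoka}. A rigorous minimax theory was given by Taubes for an adjoint scalar \cite{Taubes}; see \cite{MantonRev} for a review.

In Sect.~\ref{harm-sect} we replace the Higgs field by a covariantly harmonic scalar and bound its modulus from below. Sect.~\ref{dress-sect} uses this scalar to construct dressings, and Sect.~\ref{obs-sect} gives the obstructions, completing (I) and (II). We prove (III) in Sect.~\ref{sph-sect} and give our conclusions in Sect.~\ref{concs}.

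\section{From the Higgs field to a harmonic scalar}\label{harm-sect}

\subsection{Fields and dressings}

Let $G\subset\mathrm{U}(N)$ be compact and connected, and let $\Phi$ take values in a finite dimensional orthogonal representation of $G$. Complex representations are regarded as real ones. The scalar tends to $\Phi_0$ at spatial infinity, $v=|\Phi_0|$, and $H$ is the stabiliser of $\Phi_0$. We work at a fixed time, with $D_i=\partial_i+A_i$, $F_{ij}=[D_i,D_j]$ and energy
\be\label{energy}
E[A,\Phi]=\int\ud^3x\ \Big(\frac12\sum_{i<j}|F_{ij}|_\fg^2+|D\Phi|^2+V(\Phi)\Big)\;.
\ee
The potential $V\ge0$ is continuous and invariant, with $V(\Phi_0)=0$. It may vanish identically.

The couplings are absorbed into the invariant norm $|\cdot|_\fg$. For $\xi\in\fg$ we write $|\xi|$ for the operator norm in the scalar's representation, and we fix $\bar g$ such that
\be\label{gbar}
|\xi|\le\frac{\bar g}{2}\,|\xi|_\fg\;.
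\ee
For the SU(2) doublet we may take $\bar g=g$, and $m_W=gv/\sqrt2$. In the Weinberg--Salam model the Cauchy--Schwarz inequality gives $\bar g=(g^2+g'^2)^{1/2}=g/\cos\theta_W$.

To make the boundary conditions precise, let $H^1$ be the usual Sobolev space on $\R^3$, let $\|\cdot\|$ be the $L^2$ norm, and put
\be
K=\{\psi\in L^6:\ \nabla\psi\in H^1\}\;,\qquad \|\psi\|_K=\|\nabla\psi\|_{H^1}\;.
\ee
By the Sobolev inequalities, functions in $K$ are continuous and vanish at infinity, $K$ is an algebra which multiplies $H^1$ into itself, and composition with a smooth function fixing zero is a smooth map of $K$. The configuration space and gauge group are
\bea
\cC=\{X=(A,\Phi):\ A\in H^1,\ \Phi-\Phi_0\in K\}\;,\\
\cG=\{U:\R^3\to G,\ U-1\in K\}\;,
\eea
with $A^U=U^{-1}AU+U^{-1}\ud U$ and $\Phi^U=U^{-1}\Phi$. The small gauge transformations form the identity component $\cG_0$. The vacuum is $X_0=(0,\Phi_0)$.

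A dressing \cite{Dirac,LM} on a gauge invariant subset of $\cC$ is a continuous map $h$ from that subset to $\cG$ which obeys
\be\label{dress}
h[X^U]=U^{-1}h[X]\;.
\ee
The dressed fields $X^{h[X]}$ are gauge invariant and select one point from each orbit. Since $\cG$ acts freely, a dressing is the same thing as a continuous gauge fixing with no copies.

We define $\EB$ as the infimum of $\sup_tE[X_t]$ over continuous paths $X_t$ from $X_0$ to any $X_0^U$ with $U\notin\cG_0$. If a dressing were defined along such a path, then $h[X_t]h[X_0]^{-1}$ would connect $1$ to $U^{-1}$ within $\cG$. This is impossible, so
\be\label{GleB}
\EG\le\EB\;.
\ee

\subsection{Zeros and unitary gauge}

The Faddeev--Popov determinant of SU(2) unitary gauge is $\prod_x|\Phi(x)|^3$. The condition $v\neq0$ excludes $\Phi\equiv0$, as observed in \cite{ILM}, but a single zero already makes the product vanish.

No other local formula does better. Take $A=0$ and $\Phi=\zeta(|x|/\ell)\Phi_0$, where $\zeta$ is smooth, vanishes on $[0,1]$ and equals one on $[2,\infty)$. The energy is $O(\ell)$ as $\ell\to0$, compare \cite{Farhi}. Let $U\in\cG$ equal a constant $U_0\neq1$ on the ball $|x|<\ell$. Then $X$ and $X^U$ agree on the ball, while (\ref{dress}) requires their dressings to differ at its centre. A dressing valid for all configurations of low energy must therefore be nonlocal.

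\subsection{The harmonic scalar}

Suppose $v\neq0$ and set $\Psi_0=\Phi_0/v$. We associate to $A$ the solution $\Psi=\Psi[A]$ of
\be\label{harm}
D_iD_i\Psi=0\;,\qquad \Psi-\Psi_0\in K\;.
\ee
Fixing the gauge with a mode of the covariant Laplacian is the idea behind the Laplacian gauge of Vink and Wiese \cite{VW,vB}, which fails where the mode vanishes. What we add is a bound which excludes such zeros.

We first check that (\ref{harm}) has a unique solution. By Fourier transformation, $\Delta$ is an isomorphism from $K$ to $K'=L^2\cap\dot H^{-1}$. This space contains $L^2\cap L^{6/5}$ and the divergences of $H^1$ fields. Hence
\be\label{pert}
(D^2-\Delta)\psi=\partial_i(A_i\psi)+A_i\partial_i\psi+A_iA_i\psi
\ee
defines a bounded operator $K\to K'$ which is a continuous polynomial in $A\in H^1$. It is compact for $A\in C_c^\infty$ by Rellich's theorem, and so for all $A$ by density. If $D^2\psi=0$ with $\psi\in K$, integration by parts gives $D\psi=0$, so $|\psi|$ is constant and hence zero. By the Fredholm alternative, $D^2:K\to K'$ is invertible.

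Since $D^2\Psi_0\in K'$, the solution $\Psi[A]$ exists, is unique and is smooth in $A$. Uniqueness implies
\be\label{equiv}
\Psi[A^U]=U^{-1}\Psi[A]\;.
\ee

We will use the following notation:
\bea
\omega_i=D_i\Psi\;,\quad u^2=\sum_i|\omega_i|^2\;,\quad |F|^2=\sum_{i<j}|F_{ij}|^2\;,\quad \phi=1-|\Psi|^2\;,\\
f=\|F\|\;,\quad w=\|u\|\;,\quad y=\|\nabla u\|\;,\quad \beta=\frac{fw}{2\pi}\;,\quad \eta=\frac{wy}{2\pi}\;.
\eea
The norms are finite because $\omega\in H^1$. Equation (\ref{harm}) gives $\|D\Phi\|^2=v^2w^2+\|D(\Phi-v\Psi)\|^2$. Together with (\ref{gbar}), this shows that for any $\Phi$
\be\label{Ebeta}
E[A,\Phi]\ \ge\ \frac{2f^2}{\bar g^2}+v^2w^2\ \ge\ 4\sqrt2\,\pi\,\frac{v}{\bar g}\,\beta\;.
\ee

\subsection{A pointwise bound}\label{bound-sect}

We now show that $\phi\le4\beta/3$ everywhere. From (\ref{harm}) we have $-\Delta\phi=2u^2$. As $\phi\in L^6$, it follows that
\be\label{newton}
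\phi(x)=\frac1{2\pi}\int\ud^3x'\,\frac{u(x')^2}{|x-x'|}\;.
\ee
In polar coordinates about $x$, integration by parts gives $\int u^2/r=-\int u\,\partial_ru\le wy$. Thus
\be\label{phieta}
0\le\phi\le\min(\eta,1)\;.
\ee

To control $y$, write $D_i\omega_j=S_{ij}+\frac12F_{ij}\Psi$. Here $S$ is symmetric, and it is traceless by (\ref{harm}). Define
\be
P=\int\sum_{i<j}|F_{ij}\Psi|^2\le f^2\;,\qquad C=-2\int\sum_{i<j}\langle F_{ij}\omega_i,\omega_j\rangle\;.
\ee
Integrating by parts, commuting derivatives and using $D_i\omega_i=0$, we find $\int\langle D_i\omega_j,D_j\omega_i\rangle=C$. Therefore
\be\label{bochner}
\|S\|^2=\frac12P+C\;,\qquad \|D\omega\|^2=P+C\;.
\ee

At a given point, choose the first axis along $\nabla u$. Since $u\,\partial_1u=\langle\omega_j,D_1\omega_j\rangle$, we have $|\nabla u|^2\le\sum_j|D_1\omega_j|^2$ almost everywhere. Tracelessness gives
\be
|S|^2\ge\frac32|S_{11}|^2+2|S_{12}|^2+2|S_{13}|^2\;.
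\ee
Applying $|a+b|^2\le\frac85|a|^2+\frac83|b|^2$ to the terms $j=2,3$, we obtain the refined Kato inequality $|\nabla u|^2\le\frac45|S|^2+\frac23\sum_{i<j}|F_{ij}\Psi|^2$. With (\ref{bochner}) it integrates to
\be\label{kato}
y^2\le\frac{16}{15}P+\frac45C\;.
\ee

It remains to estimate $C$. Because $\sum_{i<j}|\omega_i|^2|\omega_j|^2\le u^4/3$, we have $|C|\le(2/\sqrt3)f\|u^2\|$. Del Pino and Dolbeault \cite{DD} proved that, on $\R^3$, the ratio $\int u^4/[\|\nabla u\|^2(\int|u|^3)^{2/3}]$ is maximised by $(1+r^2)^{-1}$. For that function the three integrals are $\pi^2/8$, $\pi^2/2$ and $\pi^2/4$ respectively, so the maximum is $(2\pi^2)^{-2/3}$. Combining this with $\int u^3\le w\|u^2\|$ gives $\int u^4\le wy^3/(2\pi^2)$, and hence
\be\label{cubic}
\frac{w^2|C|}{4\pi^2}\le\kappa\,\beta\,\eta^{3/2}\;,\qquad \kappa=\frac{2}{\sqrt{3\pi}}<\frac23\;.
\ee
Multiplying (\ref{kato}) by $w^2/4\pi^2$ now yields
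\be\label{closed}
\eta^2\le\frac{16}{15}\beta^2+\frac{8}{15}\beta\,\eta^{3/2}\;.
\ee

If $\eta=0$ then $\phi=0$. Otherwise put $t=\beta/\min(\eta,1)$ and divide (\ref{closed}) by $\eta^2$. The result implies $1\le\frac{16}{15}t^2+\frac8{15}t$, that is $t\ge3/4$. By (\ref{phieta}), $\phi\le4\beta/3$. Using (\ref{Ebeta}) we arrive at our central estimate: at every point of space,
\be\label{main}
1-\frac{E[A,\Phi]}{E_*}\ \le\ |\Psi(x)|^2\ \le\ 1\;,\qquad E_*=3\sqrt2\,\pi\,\frac{v}{\bar g}\;.
\ee

\section{Gauge invariant variables at low energy}\label{dress-sect}

\subsection{The SU(2) dressing and its Faddeev--Popov operator}

Identify doublets with quaternions, with SU(2) acting by left multiplication and $\Psi_0=1$. Write $\sigma=|\Psi|$. For $E<E_*=6\pi m_W/g^2$, (\ref{main}) bounds $\sigma$ away from zero, so
\be\label{hsu2}
h[A]=\Psi/\sigma
\ee
lies in $\cG$ and is smooth in $A$. By (\ref{equiv}) it is a dressing. This proves the lower bound in (\ref{resII}), for any potential.

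In terms of the invariant field $B=A^h$, the real and imaginary parts of (\ref{harm}) read
\be
\Delta\sigma=|B|^2\sigma\;,\qquad \partial_i(\sigma^2B_i)=0\;.
\ee
To first order in $A$, then, (\ref{hsu2}) is Dirac's dressing \cite{Dirac}. On static solutions with $V=0$ we have $\Phi=v\Psi$, and it is the dressing of \cite{ILM}.

The corresponding gauge condition is that $\Psi$ be real and positive. An infinitesimal transformation $\epsilon$ changes $\im\Psi$ by $-\sigma\epsilon$, so up to sign the Faddeev--Popov operator is multiplication by $\sigma$. It has the same form as in unitary gauge, but its spectrum lies in $[(1-E/E_*)^{1/2},1]$.

\subsection{The Weinberg--Salam model and other gauge groups}

Now let $G$ be any non--abelian group for which $\fh$ is abelian. This forces $v\neq0$. The orbit $\cO=G\Psi_0\simeq G/H$ has an invariant tubular neighbourhood $\cN$, with a smooth equivariant retraction $\Pi:\cN\to\cO$. We first show that $\Psi$ stays in $\cN$ at low energy.

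If $\cO$ is the whole unit sphere, we take $\cN$ to be the complement of the origin, and $E<E_*$ suffices. In general, choose a smooth invariant function $\Theta$ which vanishes on $\cO$ and equals one outside $\cN$. Invariance and (\ref{harm}) give
\be
\Delta\,\Theta(\Psi)=\sum_i\Theta''(\Psi)(\omega_i,\omega_i)\;.
\ee
As $|\Psi|\le1$, the right hand side is bounded in modulus by $2c_1u^2$, where $c_1$ depends only on $\Theta$. Comparison with (\ref{newton}) gives $|\Theta(\Psi)|\le c_1\phi\le c_1E/E_*$. Hence $\Psi$ takes values in $\cN$ when $E<E_*/c_1$.

Put $n=\Pi(\Psi)$. We claim that exactly one $h\in\cG$ satisfies
\be\label{hgen}
h\,\Psi_0=n\;,\qquad \partial_i(A_i^h)_\fh=0\;,
\ee
where the subscript $\fh$ denotes orthogonal projection, and that $h$ is smooth in $A$.

Consider the first equation. The map $n$ extends continuously to $S^3=\R^3\cup\{\infty\}$. Principal $H$ bundles over $S^3$ are trivial, since $\pi_2(H)=0$. So $n$ has a continuous lift to $G$, which we may take to equal $1$ at infinity. Approximate this lift uniformly by a smooth map $q$ equal to $1$ outside a ball. By the inverse function theorem there is a smooth $G$--valued function $T$, defined near the diagonal of $\cO\times\cO$, with $T(m',m)m=m'$ and $T(m,m)=1$. Then
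\be
h_1=T(n,q\Psi_0)\,q
\ee
belongs to $\cG$ and obeys $h_1\Psi_0=n$. The same $q$ serves for all nearby $A$, so $h_1$ is locally smooth in $A$.

Any other solution differs from $h_1$ by a based map from $S^3$ to the identity component of $H$, which is a torus. It therefore has the form $h=h_1\rme^\chi$ for a unique $\fh$--valued $\chi\in K$. Since $\fh$ is abelian, $(A^h)_\fh=(A^{h_1})_\fh+\ud\chi$. The second equation in (\ref{hgen}) then has the unique solution $\chi=-\Delta^{-1}\partial_i(A_i^{h_1})_\fh\in K$. This proves the claim.

If $h$ solves (\ref{hgen}) for $A$, then $U^{-1}h$ solves it for $A^U$. So $h$ is a dressing, and $\EG>0$. In the Weinberg--Salam model $\cO=S^3$, and we obtain $\EG\ge E_*=6\pi m_W\cos\theta_W/g^2$ for the full group SU(2)$\times$U(1).

Finally, if $G$ itself is abelian, Dirac's formula $h=\exp(-\Delta^{-1}\partial_iA_i)$ is a dressing on all of $\cC$, and $\EG=\infty$.

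\section{Obstructions}\label{obs-sect}

\subsection{Non--abelian subgroups}

We adapt Singer's argument \cite{Singer}, keeping track of the energy. If $\fg$ is non--abelian there is a nontrivial homomorphism $\iota:\mathrm{SU}(2)\to G\subset\mathrm{U}(N)$. If $\fh$ is non--abelian we choose its image to lie in $H$. It pulls the generator $x_3$ of $H^3(\mathrm{U}(N);\Z)$ back to $d$ times a generator, where $d\neq0$ is the Dynkin index.

We want a family of \textit{small} gauge transformations, with values in the image of $\iota$, which cannot be contracted in $\cG$. Choose an odd prime $p$ not dividing $d$. There is an element $\alpha\in\pi_{2p}(S^3)$ of order $p$ for which the Steenrod operation $\mathcal{P}^1$ is nonzero on $H^3(S^3\cup_\alpha e^{2p+1};\Z_p)$ \cite[Ch.~XIII]{Toda}. Let $Z=S^{2p-3}\cup_pe^{2p-2}$, which is compact and connected. Since $p\alpha=0$, the map $\alpha$ extends to $\bar\alpha:\Sigma^3Z\to S^3=\mathrm{SU}(2)$.

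Suppose $\iota\circ\bar\alpha$ were null--homotopic. Then $\iota$ would extend to a map $\tilde\iota:M\to\mathrm{U}(N)$ on the mapping cone $M=S^3\cup_\alpha e^{2p+1}\cup e^{2p+2}$. The top cell is attached with degree $\pm p$, so $H^{2p+1}(M;\Z)=0$. The cohomology of $\mathrm{U}(N)$ has no torsion, so $\mathcal{P}^1x_3$ is the reduction of an integral class, and therefore $\tilde\iota^*\mathcal{P}^1x_3=0$. But $\mathcal{P}^1\tilde\iota^*x_3\neq0$, because $p$ does not divide $d$. This contradiction shows that $\iota\circ\bar\alpha$ is essential.

By cutting off, mollifying and normalising $\bar\alpha$ in the spatial variable, we may represent $\iota\circ\bar\alpha$ by a continuous family $U_z\in\cG$, $z\in Z$. Its members are smooth and equal to $1$ outside a fixed ball, and $U_z=1$ at the base point. They lie in $\cG_0$ since $Z$ is connected. Consider the configurations
\be\label{family}
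X_{z,t}=\big(t\,U_z^{-1}\ud U_z\,,\ (1-t)\Phi_0+t\,U_z^{-1}\Phi_0\big)\;,\qquad 0\le t\le1\;,
\ee
which run from $X_0$ to $X_0^{U_z}$. Suppose a continuous $h$ obeying (\ref{dress}) for $U\in\cG_0$ were defined on all of them. Then $h[X_{z,t}]h[X_0]^{-1}$ would be a based homotopy from $1$ to $U_z^{-1}$, which we have just excluded.

The energies of (\ref{family}) are bounded, so $\EG<\infty$. If $\iota$ takes values in $H$, the scalar in (\ref{family}) is $\Phi_0$ and $D\Phi=0$, so only the magnetic energy remains. Replacing $U_z(x)$ by $U_z(x/R)$ divides this energy by $R$. Letting $R\to\infty$ gives $\EG=0$. This completes the proof of (I).

\subsection{The height of the barrier}\label{barrier-sect}

We return to the SU(2) doublet with $V=0$. From here on, lengths are measured in units of $1/m_W$ and energies in units of $2m_W/g^2$, unless stated otherwise. The energy becomes $\|F\|^2+\|D\Phi/v\|^2$, and (\ref{resII}) reads $3\pi\le\EG\le\EB\le2\pi^2$.

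For the last inequality we use a form of Manton's loop \cite{Manton}. Regard $\hat x=x/r$ as an imaginary quaternion. For $0\le\mu\le\pi$ put $s=\sin\mu$, $c=\cos\mu$, $Q=c+s\hat x$ and
\be\label{loop}
A=-a(r)\,\ud Q\,Q^{-1}\;,\qquad \Phi=v\big(c+b(r)\,s\,\hat x\big)\;.
\ee
With $r=R\tan\theta$, we choose the profiles $a=\sin^2\theta$ and $b=2\theta/\pi$.

To meet our boundary conditions, transform (\ref{loop}) by $W_\mu=\exp(\mu\zeta(r)\hat x)$, with $\zeta$ as before. For large $r$ the fields become $(1-a)Q^{-1}\ud Q$ and $v-v(1-b)sQ^{-1}\hat x$. We thus have a continuous path in $\cC$ from $X_0$ to $X_0^U$, where $U=-W_\pi$ has degree $\pm1$. Substitution gives
\be
\frac{E(\mu)}{4\pi}=s^2(I_1+I_3)+s^4I_2+s^2c^2I_4\;,
\ee
where
\bea
I_1=\int_0^\infty\!\ud r\ 2a'^2=\frac{\pi}{4R}\;,\qquad I_2=\int_0^\infty\!\ud r\ \frac{4a^2(1-a)^2}{r^2}=\frac{\pi}{8R}\;,\\
I_3=\int_0^\infty\!\ud r\ \big(r^2b'^2+2b^2(1-a)^2\big)=\frac{\pi R}{6}\;,\\
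I_4=2\int_0^\infty\!\ud r\ \big(a^2(1-b)^2-2ab(1-a)(1-b)\big)\le\frac{3\pi R}{8}\;.
\eea
In the last line we dropped the negative term and used $1-b\le\cos\theta$. At $R=3/2$ we have $I_1+I_2+I_3=\pi/2$ and $I_4-I_2\le23\pi/48<\pi/2$. Hence
\be
E(\mu)\le2\pi^2s^2(1+c^2)=2\pi^2(1-c^4)\le2\pi^2\;.
\ee
Together with (\ref{GleB}), this completes the proof of (II).

For $V=\lambda(|\Phi|^2-v^2)^2$ we take $b=\sin\theta$ instead. Then $I_3=3\pi R/16$ and $I_4\le0$, so the maximum is at $\mu=\pi/2$. In the original units, for any $R>0$,
\be\label{withV}
\EB\le\pi^2\Big(\frac{3}{g^2R}+\frac34v^2R+\lambda v^4R^3\Big)\;.
\ee
Setting the hypercharge field to zero shows that (\ref{withV}) also holds in the Weinberg--Salam model.

\section{Relation to sphalerons}\label{sph-sect}

We now prove (III). A threshold which is not a critical value can be crossed by gradient flow, provided that approximate solutions do not split into widely separated lumps. As in Taubes' work \cite{Taubes}, we exclude splitting by showing that there is too little energy for two lumps.

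\subsection{The reduced energy}

The maps $(A,\Phi)\mapsto A$ and $A\mapsto(A,v\Psi[A])$ are continuous and equivariant, and $v\Psi[A]$ minimises the energy at fixed $A$. So $\EG$ and $\EB$ may be computed from the smooth functional
\be
\cE[A]=f^2+w^2\;,\qquad A\in H^1\;.
\ee
The variation of $\Psi$ drops out of its derivative by (\ref{harm}), leaving
\be\label{dE}
\frac12\,\ud\cE(a)=\int\Big(\sum_{i<j}\langle F_{ij},D_ia_j-D_ja_i\rangle+\langle J_i,a_i\rangle\Big)\;,\quad J_i=\im(\omega_i\bar\Psi)\;.
\ee
We take gradients with respect to the gauge invariant metric $\|a\|_A^2=\|Da\|^2+\|a\|^2$.

Two identities for the current $J$ will be needed. First, $|J|^2=(1-\phi)u^2-\frac14|\nabla\phi|^2$ and $\|\nabla\phi\|^2=2\int\phi u^2$, so
\be\label{Jnorm}
\|J\|^2=w^2-\frac32\int\phi\,u^2\;.
\ee
Second, $D_iJ_j-D_jJ_i=|\Psi|^2F_{ij}+2\,\im(\omega_j\bar\omega_i)$. For the doublet $P=\int|\Psi|^2|F|^2$, so putting $a=J$ in (\ref{dE}) gives
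\be\label{test}
\frac12\,\ud\cE(J)=P-C+\|J\|^2=\cE-\int\phi\Big(|F|^2+\frac32u^2\Big)-C\;.
\ee
Since $|C|\le\mathrm{const}\cdot fw^{1/2}y^{3/2}$, (\ref{kato}) shows that a bound on $\cE$ bounds $y$. It then bounds $\|u^2\|$, $\|D\omega\|$ and $\|J\|_A$ as well.

\subsection{A gap for static solutions}

By a static solution we mean a pair $(A,\Psi)$, locally in $H^1$, such that $D^2\Psi=0$ and (\ref{dE}) vanishes for compactly supported $a$. We require the gauge invariant conditions $|\Psi|\le1$, $\phi\in L^6$ and $F,\omega,D\omega\in L^2$, and the Higgs field is $\Phi=v\Psi$. Such weak solutions are smooth in local Coulomb gauges, by the usual elliptic bootstrap \cite{Uhl,JT}.

Equations (\ref{newton})--(\ref{cubic}), (\ref{Jnorm}) and (\ref{test}) hold for these pairs, as their derivations use only the stated integrability. Cutting off $J$ at large distances shows that (\ref{test}) vanishes. The stress tensor is conserved and integrable, so its trace integrates to zero. This is Derrick's relation $f=w$, and it gives $\cE=4\pi\beta$.

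We claim that every static solution of nonzero energy has
\be\label{gap}
\cE>\pi^2\;.
\ee
Substituting $P=C-\|J\|^2$ into (\ref{kato}) gives
\be\label{onshell}
y^2+\frac{16}{15}\|J\|^2\le\frac{28}{15}\,C\;.
\ee

To bound $\|J\|$ from below, put $\Omega(x,x')=u(x)u(x')$ and $\nu=(x-x')/|x-x'|$. We have $(\nabla-\nabla')\cdot\nu=4/|x-x'|$. Also $\|(\nabla-\nabla')\Omega\|^2=2w^2y^2$, because $\int u\nabla u=0$. Therefore
\be
2\pi\int\phi\,u^2=\int\!\!\int\frac{\Omega^2}{|x-x'|}=-\frac12\int\!\!\int\Omega\ \nu\cdot(\nabla-\nabla')\Omega\le\frac{w^3y}{\sqrt2}\;.
\ee
By (\ref{Jnorm}), $\|J\|^2\ge w^2(1-\gamma\eta)_+$, where $\gamma=3/(2\sqrt2)$ and the subscript denotes the positive part. We insert this in (\ref{onshell}), multiply by $w^2/4\pi^2$, and use (\ref{cubic}) and $f=w$, to obtain
\be
\eta^2+\frac{16}{15}\beta^2(1-\gamma\eta)_+\le k\,\beta\,\eta^{3/2}\;,\qquad k=\frac{28}{15}\kappa\;.
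\ee
In terms of $\tau=k\beta/\sqrt\eta$ and $z=1/(\gamma\eta)$, this is
\be
1+\frac{16\gamma}{15k^2}\,\tau^2(z-1)_+\le\tau\;.
\ee
Here $k^2=3136/(675\pi)<1.48$, so the coefficient $16\gamma/15k^2$ exceeds $1/2$. It follows that $\tau\ge1$, and then that $\tau\ge1+\frac12(z-1)_+\ge\sqrt z$. Hence
\be
\beta^2\ge\frac{1}{\gamma k^2}=\frac{225\sqrt2\,\pi}{1568}>0.63>\frac{\pi^2}{16}\;,
\ee
which proves (\ref{gap}). Two nontrivial solutions thus have a combined energy greater than $2\pi^2$, the upper bound of Sect.~\ref{barrier-sect}.

\subsection{Compactness}\label{comp-sect}

Suppose that $\cE[A_n]\to e\in(0,2\pi^2]$ and $\|\nabla\cE\|_{A_n}\to0$. We show that there is a static solution of energy $e$, passing to subsequences as needed. Tile space by unit cubes, and translate $A_n$ so that the $L^4$ norm of $u_n$ is largest on the cube at the origin.

Uhlenbeck's weak compactness theorem \cite{Uhl}, in the form \cite[Theorem A$'$]{Wehrheim}, states that connections on $\R^3$ with curvature bounded in $L^2$ have a subsequence which converges weakly in $H^1_{\rm loc}$ after $H^2_{\rm loc}$ gauge transformations. In these gauges $\Psi_n$ and $\omega_n$ are also bounded in $H^1_{\rm loc}$. Thus $A_n$, $\Psi_n$ and $\omega_n$ converge strongly in $L^4_{\rm loc}$ to $A$, $\Psi$ and $\omega=D\Psi$.

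Equation (\ref{dE}) is local and gauge invariant, so it passes to the limit, as does $D_i\omega_i=0$. The $L^2$ bounds survive by lower semicontinuity. So does the bound on $\phi_n$ in $L^6$, which follows from $|\nabla\phi_n|\le2u_n$. The limit is therefore a static solution.

The curvature converges strongly on bounded sets. To see this, take $\chi\in C_c^\infty$ and use $a=\chi(A_n-A)$ in (\ref{dE}) at $A_n$. These fields are bounded in $\|\cdot\|_{A_n}$ and tend to zero in $L^4$. Their covariant curl differs from $\chi(F_n-F)$ by a term which tends to zero in $L^2$. Hence $\int\chi\langle F_n,F_n-F\rangle\to0$, and $F_n\to F$ in $L^2_{\rm loc}$.

Next, suppose the $L^4$ norm of $u_n$ stayed above some $\delta>0$ on a sequence of cubes moving to infinity. Recentring on those cubes would produce a second nontrivial solution. The first would be nontrivial too, by our choice of origin. Lower semicontinuity on large disjoint balls, together with (\ref{gap}), would give $e>2\pi^2$. So no such cubes exist. For any union $\Lambda$ of cubes $\Box$, summing the Sobolev inequality as in \cite{Lions} gives
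\be
\int_\Lambda u_n^4\le\mathrm{const}\cdot\|u_n\|_{H^1}^2\ \sup_{\Box\subset\Lambda}\|u_n\|_{L^4(\Box)}^2\;.
\ee
Applying this outside a large box, we conclude that $u_n\to u$ in $L^4(\R^3)$.

This has two consequences. First, $C_n\to C$, since the integrands converge in $L^1_{\rm loc}$ and their tails are controlled by the $L^4$ tails of $u_n$. Second, splitting the kernel in (\ref{newton}) at distance $L$ gives
\be
\sup|\phi_n-\phi|\le\mathrm{const}\cdot\big(L^{1/2}\|u_n^2-u^2\|+L^{-1}\big)\;.
\ee
So $\phi_n\to\phi$ uniformly, and $\phi$ vanishes at infinity. With the local strong convergence of $F_n$ and $u_n$, it follows that the integral in (\ref{test}) converges to its value at the limit. The left hand side of (\ref{test}) tends to zero, and therefore
\be
e=\int\phi\Big(|F|^2+\frac32u^2\Big)+C\;.
\ee
By (\ref{test}) applied to the limiting solution, the right hand side is its energy.

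\subsection{The thresholds as critical values}

The flow $\dot A=-\nabla\cE$ is generated by a smooth equivariant vector field on $H^1$, and it exists for all positive times. Indeed, its length up to time $t$ is at most $(t\,\cE[A(0)])^{1/2}$. The Kato and Sobolev inequalities bound the $L^3$ and $L^6$ norms of $a$ by a fixed multiple of $\|a\|_A$, so $A(t)$ stays bounded in $L^3$ on finite intervals. The norms $\|\cdot\|_{A(t)}$ are then uniformly equivalent to that of $H^1$. Hence $A(t)$ converges at any finite endpoint and can be continued.

Let $e$ be $\EG$ or $\EB$, so that $3\pi\le e\le2\pi^2$, and suppose no static solution has energy $e$. By Sect.~\ref{comp-sect} there are $\varepsilon,\delta>0$ such that $\|\nabla\cE\|_A\ge\delta$ whenever $|\cE-e|\le\varepsilon$. The flow for time $2\varepsilon/\delta^2$ is then a continuous equivariant map
\be
\Gamma:\{\cE<e+\varepsilon\}\to\{\cE<e-\varepsilon\}\;,
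\ee
and it fixes every vacuum.

If $e=\EG$, there is a dressing $h$ on the smaller set, and $h\circ\Gamma$ is a dressing on the larger one. If $e=\EB$, there is a path between distinct vacua in the larger set, and $\Gamma$ carries it into the smaller one. Each case contradicts the definition of $e$. This proves (III).

\subsection{Discussion}

We have not identified the solutions in (III), nor shown that $\EG=\EB$. The natural candidate for both is the Klinkhamer--Manton sphaleron. At $V=0$ its energy is known numerically to be $1.52\times8\pi m_W/g^2\approx38.2\,m_W/g^2$ \cite{KM}, just below our upper bound of $39.5\,m_W/g^2$. By (III), both thresholds equal this value if no static solution has a different energy in the interval (\ref{resII}). We have proved (III) only for $V=0$. Adding a potential shrinks the sets of bounded energy, so it cannot lower $\EG$.

For the Weinberg--Salam model take $v=174$~GeV, $g=0.65$, $g'=0.35$ and $\lambda=0.13$. Our lower bound, and (\ref{withV}) with $R=1.2/(gv)$, give
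\be
3.1\ \mathrm{TeV}<\EG\le\EB<10.4\ \mathrm{TeV}\;.
\ee
The energy (\ref{energy}) never exceeds the conserved total energy. Along any classical evolution in $\cC$ with total energy below $E_*$, the dressed $W$, $Z$, photon and Higgs fields are therefore defined at all times, even when $\Phi$ passes through zero.

Result (I) also decides the two further examples raised in \cite{ILM}. In the O(3) model the scalar alone cannot supply a complete dressing, but $\fh$ is abelian, so (\ref{hgen}) supplies one below $E_*$ in the sector without magnetic charge. In the full standard model $\fh$ contains su(3), and no dressing for the whole gauge group exists at any energy.

These statements concern finite energy configurations at a fixed time. We make no claim about the weight which the quantum theory gives to configurations above the threshold.

\section{Conclusions}\label{concs}

We have shown that a gauge--Higgs theory admits a continuous transformation to gauge invariant variables at low energy precisely when its unbroken algebra is abelian. For the SU(2) doublet this strengthens the necessity statement of \cite{ILM}: if $v=0$, every dressing fails, and it does so at arbitrarily small energy.

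It also supplies the correct converse. When $v\neq0$ the Higgs field can still vanish, but the harmonic scalar obeys (\ref{main}) and defines a gauge free of copies up to an energy of order $v/g$. In the conformal model, the energy beyond which no such gauge exists is that of a static solution of the field equations.

\end{document}
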